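# Sorting, Fluctuations, and Inference under Deferred Acceptance with Logit Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference from one large stable matching requires its sampling distribution. I derive this distribution for deferred acceptance with logit preferences, complete lists, finitely many types, $n$ men, and $n+k$ women, where $k=o(n)$. Let $L=\log\{n/(k+1)\}$. Unless an explicit coefficient vanishes, the table of matches has a bias of order $1/L$ relative to its log-linear limit and fluctuates on the scale $1/(\sqrt{k+1}\,L^2)$, far above $n^{-1/2}$. In balanced markets the limit law is Gumbel. Both effects are driven by one scalar, the number of proposals per woman, and the table is root-$n$ normal around an explicit curve indexed by this scalar. An estimator built on the curve restores normal inference. It can also recover, at rate $\sqrt n/L$, preference parameters that have no effect on the limiting table.

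## 1. Introduction

Empirical studies of marriage, hiring, and admissions often observe a single market and infer preferences from who is matched with whom. The matches are not independent observations, because one change of partner can set off a chain of rejections that crosses the whole market. This paper derives the limit distribution of the stable matching in the logit model without transfers, when every partner is acceptable and the two sides have nearly equal size.

Existing results for this model are of first order. Dagsvik (2000) and Menzel (2015) obtain a log-linear limit for match frequencies when outside options keep a positive fraction of agents single. That limit depends on the partners' systematic utilities only through their sum, and Menzel's estimator treats the data as a random sample from the limiting market. Pęski (2017) gives an entropy characterization of the limit in the roommate problem. With complete lists, Ashlagi et al. (2021) show that popularity tiers affect ranks but produce no sorting in the limit, and Ashlagi, Braverman, and Zhao (2023) describe the distribution of ranks under general logit scores. Schwartz and Song (2021) prove a law of large numbers for a fully observed market.

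Distribution theory is available when capacities are large (Azevedo and Leshno, 2016) or when agents agree on their rankings (Diamond and Agarwal, 2017). To my knowledge, it has remained open for one-to-one markets with complete lists and idiosyncratic tastes on both sides.

The first contribution of this paper is to solve that problem for finitely many types. Match frequencies generally converge at a logarithmic rate, and no deterministic centering makes them root-$n$ normal. The algorithm stops when all but $k$ women have received a proposal. A small group of women therefore decides how many proposals everyone else can choose from, which moves the whole table in one direction.

The second contribution is a method of inference. Apart from this one direction, the table behaves like a contingency table with fixed margins. Fitting the number of proposals as a nuisance parameter gives asymptotically normal estimators and a chi-square specification test. The logarithmic term also carries information about preferences that the limit does not contain.

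The analysis builds on the connection between deferred acceptance and coupon collecting (Wilson, 1972; Knuth, 1976; Pittel, 1989; Ashlagi, Kanoria, and Leshno, 2017). A Poisson description of the proposals received by an agent appears in Arnosti's (2022) continuum model. Here I construct the finite market from Poisson processes, with one random clock for each type of man.

Section 2 presents the model and characterizes the bias and fluctuations. Section 3 gives the representation behind them and develops estimation and inference. Section 4 applies the results to tiered markets, and Section 5 concludes. The Appendix contains all proofs.

## 2. Bias and Fluctuations in the Table of Matches

There are $n$ men with types $x\in\mathcal X$ and $m=n+k$ women with types $y\in\mathcal Y$. Both sets of types are finite and fixed. The type shares among men and women are $p_n$ and $q_n$.

**Assumption 1-M (Logit Preferences).** *If man $i$ of type $x$ is matched with woman $j$ of type $y$, his utility is $\log a_{n,xy}+\varepsilon_{ij}$ and hers is $\log b_{n,xy}+\eta_{ij}$. All shocks are independent standard Gumbel variables. Every partner is preferred to remaining single. The observed matching is the man-optimal stable matching of Gale and Shapley (1962).*

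Rescaling a row of $a_n$ leaves preferences unchanged, so I normalize $\sum_y q_{n,y}a_{n,xy}=1$.

**Assumption 2-M (Tight Market).** *The primitives $\omega_n=(a_n,b_n,p_n,q_n)$ converge to $\omega=(a,b,p,q)$, whose entries are positive. The imbalance $k\ge0$ is either constant or satisfies $k\to\infty$ and $k/n\to0$.*

Thus $L=\log\{n/(k+1)\}\to\infty$. Objects with subscript $n$ are computed from $\omega_n$, and their counterparts without it from $\omega$.

Let $\hat\mu_{xy}$ be the fraction of the $n$ couples with types $(x,y)$. By symmetry within types, the matching is uniformly distributed given $\hat\mu$. The law of this table therefore determines the law of the whole matching.

Products, quotients, and logarithms of tables are entrywise, and $\langle h,A\rangle=\sum_{x,y}h_{xy}A_{xy}$. Put $K=ab$. By Sinkhorn (1967), a positive matrix has exactly one rescaling of its rows and columns with margins $p$ and $q$, and the row factors are unique up to a common constant. Hence there is a unique positive probability vector $z^0$ for which

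$$
S_{xy}=\frac{q_yz^0_xK_{xy}}{B_y},\qquad B_y=\sum_xz^0_xK_{xy},
$$

has row sums $p$. The table $S$ is the log-linear benchmark.

Call a table *additive* if it has the form $f_x+g_y$. Let $\Pi h$ be the residual from the $S$-weighted least squares projection of $h$ on additive tables. Define

$$
\beta_{xy}=\frac{b_{xy}}{B_y},\qquad D=-S\,\Pi\beta,\qquad \lambda=\min_y\sum_xz^0_xa_{xy}. \tag{1}
$$

For constant $k$, let

$$
W=-\sqrt{k+1}\,\log\frac{E_1+\dots+E_{k+1}}{k+1},
$$

where the $E_i$ are independent standard exponentials. For $k\to\infty$, let $W$ be standard normal. When $k=0$, $W$ is standard Gumbel.

**Theorem 1 (Bias and Fluctuations).** *Under Assumptions 1-M and 2-M:*

1. *$L(\hat\mu-S_n)\overset{p}{\to}\lambda D$.*
2. *For the deterministic tables $\mu_n^*$ defined in Section 3.1,*
$$
\sqrt{k+1}\,L^2(\hat\mu-\mu_n^*)\overset{d}{\to}-\lambda D\,W.
$$
3. *If $D\ne0$, there are no deterministic tables $c_n$ for which $\sqrt n(\hat\mu-c_n)$ is bounded in probability.*

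The coefficient $D$ vanishes exactly when $\beta$ is additive, as happens when women are indifferent to men's types. Section 4 shows that it can be nonzero even when neither side's utility contains an interaction between types.

The benchmark suggests estimating interactions in $\log K_n$ by log odds ratios of $\hat\mu$. The following corollary gives the resulting error.

**Corollary 1 (Log Odds Ratios).** *Under the same assumptions, if $h$ has zero row and column sums, then*

$$
L\,\langle h,\log\hat\mu-\log K_n\rangle\overset{p}{\to}-\lambda\langle h,\beta\rangle .
$$

*If $\langle h,\beta\rangle\neq0$, any interval of length $O_p(n^{-1/2})$ centered at $\langle h,\log\hat\mu\rangle$ covers $\langle h,\log K_n\rangle$ with probability tending to zero.*

A deterministic bias correction cannot restore root-$n$ behavior of the table, by part 3 of Theorem 1. The next section isolates the random quantity responsible.

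## 3. Representation, Estimation, and Inference

### 3.1 A One-Factor Representation

Suppose a woman of type $y$ receives independent Poisson numbers of proposals from the different types, with mean $z_xa_{xy}/s$ from type $x$. Here $z$ is a probability vector and $1/s$ is the mean number of proposals per woman. Her favorite proposer has type $x$ with probability

$$
G_{xy}(z,s)=z_xa_{xy}b_{xy}\int_0^\infty
\exp\Big\{-sb_{xy}w-\sum_{x'}z_{x'}a_{x'y}\,e_s(b_{x'y}w)\Big\}\,dw, \tag{2}
$$

where $e_s(u)=(1-e^{-su})/s$ and $e_0(u)=u$. The implied table of couples is

$$
M_{xy}(z,s)=\frac{q_yG_{xy}(z,s)}{\sum_{x',y'}q_{y'}G_{x'y'}(z,s)}.
$$

Requiring this table to have the right shares of men determines $z$ from $s$.

**Lemma 1 (The Sorting Curve).** *For every compact set of positive primitives there is $\bar s>0$ such that, for $0\le s\le\bar s$, exactly one probability vector $z=z(s)$ solves*

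$$
\sum_yM_{xy}(z,s)=p_x\qquad\text{for all }x. \tag{3}
$$

*Both $z(s)$ and $\mu(s):=M(z(s),s)$ are smooth functions of $s$ and the primitives, including at $s=0$. Moreover, $z(0)=z^0$, $\mu(0)=S$, and $\mu'(0)=D$.*

Along this curve, the expected number of women without a proposal is

$$
v_n(t)=m\sum_yq_{n,y}\exp\Big\{-t\sum_xz_{n,x}(1/t)\,a_{n,xy}\Big\}.
$$

Appendix A.5 shows that, for a fixed $t_0$ and all large $n$, the equation $v_n(t_n)=k+1$ has exactly one solution $t_n\ge t_0$. The centering in Theorem 1 is $\mu_n^*=\mu_n(1/t_n)$.

Let $\rho$ be the realized number of proposals per woman. It equals $n/m$ times the average rank that men give their partners.

**Theorem 2 (Joint Limit Law).** *Under Assumptions 1-M and 2-M, $t_n/L\to1/\lambda$ and*

$$
\Big(\lambda\sqrt{k+1}\,(\rho-t_n),\ \sqrt n\,\{\hat\mu-\mu_n(1/\rho)\}\Big)\overset{d}{\to}(W,\Xi).
$$

*Here $\Xi$ is a centered Gaussian table, independent of $W$, with*

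$$
\operatorname{Var}\langle h,\Xi\rangle=\sum_{x,y}S_{xy}(\Pi h)_{xy}^2\qquad\text{for every }h. \tag{4}
$$

The covariance in (4) is that of a contingency table with cell probabilities $S$, conditioned on its margins. All variation above the scale $n^{-1/2}$ comes from the position of the market on the curve.

### 3.2 Estimation and Inference

Let $a(\theta)$ and $b(\theta)$ be smooth and positive on a neighborhood of a compact set $\Theta=\Theta_1\times\Theta_2\subset\mathbb R^d$, with the rows of $a(\theta)$ normalized in each market as above. The true value $\theta_0=(\theta_{10},\theta_{20})$ is interior.

The block $\theta_2$ enters $\log\{a(\theta)b(\theta)\}$ only through additive terms, so $S$ depends on $\theta_1$ alone. For example, $\theta_2$ may measure popularity, or the division of an interaction between the two sides. Either block may be absent.

Equip tables with the norm $\|A\|^2=\sum_{x,y} A_{xy}^2/S_{xy}(\theta_{10})$, and let $\Omega$ be its diagonal weighting matrix. Let $P_1$ be the orthogonal projection onto the complement of the span of $\partial_{\theta_1}S(\theta_{10})$.

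**Assumption 1-E (Identification).**

i. *$S(\theta_1)=S(\theta_{10})$ only if $\theta_1=\theta_{10}$.*

ii. *$P_1D(\theta_{10},\theta_2)$ is nonzero for every $\theta_2$, and is a positive multiple of $P_1D(\theta_0)$ only if $\theta_2=\theta_{20}$.*

iii. *The matrix $J=[\partial_{\theta_1}S,\ \partial_{\theta_2}D,\ D]$ has full column rank at $\theta_0$.*

The researcher need not observe proposals or ranks. Let $(\hat\theta,\hat s)$ minimize

$$
Q_n(\theta,s)=\sum_{x,y}\frac{\{\hat\mu_{xy}-\mu_{n,xy}(s;\theta)\}^2}{\hat\mu_{xy}}
\qquad\text{over }\Theta\times[0,L^{-1/2}].
$$

This problem is well defined with probability tending to one.

**Theorem 3 (Normal Inference).** *Under Assumptions 1-M, 2-M, and 1-E, $L\hat s\overset{p}{\to}\lambda$ and*

$$
\sqrt n\,\big(\hat\theta_1-\theta_{10},\ \hat s(\hat\theta_2-\theta_{20}),\ \hat s-1/\rho\big)
\overset{d}{\to}\mathcal N\big(0,(J'\Omega J)^{-1}\big).
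$$

*In addition, $nQ_n(\hat\theta,\hat s)$ converges to a chi-square law with $(|\mathcal X|-1)(|\mathcal Y|-1)-d-1$ degrees of freedom.*

Evaluating $J$ and $\Omega$ at the estimates gives valid standard errors. Profiling out $s$ makes the estimating equations for $\theta$ orthogonal to this nuisance parameter, in the sense of Chernozhukov et al. (2022). It matters that the whole curve is fitted, since its tangent at zero generally leaves an error of order $L^{-2}$.

## 4. Sorting in Tiered Markets

Consider the model of Ashlagi et al. (2021), in which $a_{xy}=a_y$ and $b_{xy}=b_x$. Then $S_{xy}=p_xq_y$, so the limit has no sorting. With $H=\sum_xp_x/b_x$, direct substitution gives $z_x^0=p_x/(Hb_x)$, $\beta_{xy}=Hb_x/a_y$, and $\lambda=\min_ya_y$. Hence

$$
D_{xy}=-Hp_xq_y\Big(b_x-\sum_{x'}p_{x'}b_{x'}\Big)\Big(\frac1{a_y}-\sum_{y'}\frac{q_{y'}}{a_{y'}}\Big). \tag{5}
$$

Whenever popularity varies on both sides, matching is positively assortative at order $1/L$.

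For a numerical illustration, take a balanced market with two equal tiers on each side, and give the upper tiers twice the weight of the lower ones. The share of couples with both partners in the upper tier is

$$
\frac14+\frac{3/128+o_p(1)}{\log n}.
$$

The standard error implied by (4) is $1/(4\sqrt n)$. The leading bias term is about one standard error at $n=10^4$ and about seven at $n=10^6$. The Gumbel term emerges more slowly, reaching the size of the Gaussian term at a few million couples.

The same formula identifies preferences. Let $\mathcal X=\mathcal Y=\{0,1,2\}$, $a_y\propto e^{\alpha y}$, and $b_x=e^{\gamma x}$. Take $\theta_2=(\alpha,\gamma)$ in a compact rectangle in $(0,\infty)^2$, with $\theta_1$ absent. By (5), $D/S$ is a nonzero multiple of $u\otimes v$, where $u$ and $v$ are the centered vectors $e^{\gamma x}$ and $e^{-\alpha y}$. These satisfy

$$
\frac{u_2-u_1}{u_1-u_0}=e^{\gamma},\qquad \frac{v_2-v_1}{v_1-v_0}=e^{-\alpha}.
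$$

The direction of $D$ therefore determines both parameters. Since the two ratios have nonzero derivatives, $\partial_\gamma u$ is not parallel to $u$ and $\partial_\alpha v$ is not parallel to $v$. Thus $u\otimes v$, $\partial_\gamma u\otimes v$, and $u\otimes\partial_\alpha v$ are linearly independent, and Assumption 1-E holds. Both popularity parameters can be estimated at rate $\sqrt n/L$, although neither affects the limiting table.

## 5. Conclusions

In a tight market with logit preferences, the deferred acceptance table lies within sampling error of an explicit curve. Its position on that curve is set by the last women to receive a proposal. This yields the bias, the limit law, and an estimator with standard confidence intervals.

The results require finitely many types, complete lists, and proposals from the weakly shorter side. Continuous types, other stable matchings, and the efficiency of the estimator are left open.

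## Appendix A. Proofs

Constants do not depend on $n$. "With high probability" means with probability tending to one. Since $(k+1)/n=e^{-L}$, we have $L^r\sqrt{(k+1)/n}\to0$ for every fixed $r$.

### A.1 Proof of Lemma 1

Let $z$ range over the closed simplex, $s$ over $[0,1]$, and the primitives over a compact set. Because $e_s(u)=\int_0^ue^{-sv}dv$, every derivative in $(z,s,a,b)$ of the exponent in (2) is bounded by a polynomial in $w$. Also,

$$
e_s(u)\ge(1-e^{-1})\min(u,1/s),\qquad sw+1/s\ge2\sqrt w.
$$

The integrand is therefore at most $\exp\{-c\min(w,\sqrt w)\}$. Differentiation under the integral shows that $G$ is smooth, and the same bound gives

$$
G_{xy}(z,s)\le C_0z_x. \tag{A1}
$$

Summing over $x$ in (2) produces an exact derivative in $w$, so

$$
\sum_xG_{xy}(z,s)=1-\exp\Big\{-s^{-1}\sum_xz_xa_{xy}\Big\}, \tag{A2}
$$

read as $1$ when $s=0$. This is bounded away from zero, and hence $M$ is smooth.

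At $s=0$ we have $M_{xy}=q_yz_xK_{xy}/\sum_{x'}z_{x'}K_{x'y}$, so $z^0$ is the unique solution of (3). For a perturbation $\dot z$ with $\sum_x\dot z_x=0$, the differential at $(z^0,0)$ is

$$
\dot M_{xy}=S_{xy}(f_x+g_y),\qquad f_x=\dot z_x/z_x^0,\qquad g_y=-\sum_xS_{xy}f_x/q_y. \tag{A3}
$$

Its column sums vanish. If its row sums also vanish, then $\sum_{x,y} S_{xy}(f_x+g_y)^2=0$. This makes $f$ constant and thus $\dot z=0$. The implicit function theorem now gives a smooth, locally unique solution of (3), with one-sided derivatives at $s=0$.

For global uniqueness, take any sequence of solutions with $s\to0$ and converging primitives. Every limit point solves (3) at $s=0$, so it equals $z^0$. The sequence eventually enters the neighborhood where the solution is unique. Compactness gives a common $\bar s$.

Finally, differentiating (2) gives

$$
\partial_s\log G_{xy}(z^0,0)=-\frac{b_{xy}}{B_y}+\frac{\sum_{x'}z^0_{x'}K_{x'y}b_{x'y}}{B_y^2}.
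$$

Together with (A3), this shows that $\mu'(0)/S+\beta$ is additive. The row sums of $\mu'(0)$ vanish by (3), and its column sums vanish by (A2). Thus $\mu'(0)/S$ is orthogonal to additive tables in the $S$-weighted inner product, and it equals $-\Pi\beta$. Q.E.D.

### A.2 A Poisson Construction of the Market

In A.2–A.4, I omit the subscript $n$ from $a_n$ and $b_n$. Their entries lie in a fixed interval $[1/A,A]$.

For each woman $j$, of type $y$, and each $x$, take an independent Poisson process on $(0,\infty)^2$ with intensity

$$
a_{xy}\,dt\times b_{xy}e^{-b_{xy}v}\,dv.
$$

Call a point $(t,v)$ a *ticket* of type $x$, with time $t$, addressee $j$, and mark $v$. Tickets of type $x$ arrive at total rate $m$. Their successive addressee–mark pairs are i.i.d., and woman $j$ is addressed with probability $a_{xy}/m$.

At each step, the free man with the lowest index takes the next unused ticket of his type. If he has already proposed to its addressee, the ticket is *void*. Otherwise he proposes to her with that mark. Each woman holds the proposer with the smallest mark.

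This reproduces deferred acceptance in law. A logit ranking is generated by sampling women with probabilities proportional to $a_{xy}$ and deleting repetitions. A woman ranks men by $e^{-\eta_{ij}}/b_{xy}$, which is exponential with rate $b_{xy}$ and can be revealed when the man first proposes. The type that draws next depends only on the past, so every ticket is a fresh draw. The order of proposals does not affect the outcome (McVitie and Wilson, 1971).

Let $T_x$ be the time of the last used ticket of type $x$. Put $\mathbf T=(T_x)_x$ and $\tau=\sum_xT_x$, and let $F$ be the number of void tickets.

For $\mathbf t\in[0,\infty)^{\mathcal X}$, consider the tickets of each type $x$ with time at most $t_x$. A woman is *assigned to $x$ at $\mathbf t$* if she has such a ticket and the one with the smallest mark has type $x$. Let $N_{xy}(\mathbf t)$ count the women of type $y$ assigned to $x$, and let $U(\mathbf t)$ count the women without a ticket.

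For fixed $\mathbf t$, assignments are independent across women. Assignment to $x$ has probability

$$
\int_0^\infty t_xa_{xy}b_{xy}e^{-b_{xy}v}\exp\Big\{-\sum_{x'}t_{x'}a_{x'y}(1-e^{-b_{x'y}v})\Big\}dv.
$$

When $\mathbf t=z/s$, the substitution $v=sw$ turns this into $G_{n,xy}(z,s)$.

A matched woman without a void ticket is assigned at $\mathbf T$ to her partner's type. A void ticket always goes to a woman who has already received a proposal. The final ticket goes to a woman who has received none. Therefore

$$
|n\hat\mu_{xy}-N_{xy}(\mathbf T)|\le F,\qquad U(\mathbf T)=k,\qquad U(\mathbf t)\ge k+1\ \text{ if }\mathbf t<\mathbf T, \tag{A4}
$$

where $\mathbf t<\mathbf T$ means strict inequality in every coordinate.

### A.3 Bounds on the Clocks and the Void Tickets

**Lemma 2.** *There are constants $0<c<C$ such that $\mathbf T\in[cL,CL]^{\mathcal X}$ with high probability. Moreover, $F=O_p(\log^3n)$ and $\rho-\tau=O_p(\sqrt{L/n})$.*

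*Proof. Upper bound.* Take $C=2A$, and let $\mathbf e_x$ be a coordinate vector. Then

$$
\mathbb E\,U(CL\mathbf e_x)\le me^{-2L}=o(k+1).
$$

By (A4), $T_x>CL$ implies $U(CL\mathbf e_x)\ge k+1$. Markov's inequality gives the upper bound.

*Void tickets.* Call a mark *low* if it is at most $1/L$. Each woman has no low ticket of time at most $CL$ with probability at least $2c_1:=\exp(-|\mathcal X|CA^2)$. Put $m_0=\lceil2|\mathcal X|CmL\rceil$.

Call a step *regular* if its index is at most $m_0$ and, just before it, at least $c_1m$ women have received no low ticket. Regularity is determined by the past, and the regular steps form an initial segment. By the upper bound and the law of large numbers, all steps are regular with high probability.

Fix a man, and let $\mathcal A_r$ be the event that he takes an $r$th ticket at a regular step. Suppose $r\le c_1m/2$ and condition on the past at that step. With probability at least $c_2/L$, the ticket is low and goes to a woman who has no previous low ticket and to whom he has not proposed. She then accepts him.

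Each later step sends her a low ticket with conditional probability at most $A^2/(mL)$. With conditional probability at least $\{1-A^2/(mL)\}^{m_0}\ge c_3>0$, none of the next $m_0$ steps does so. Consequently,

$$
\Pr(\mathcal A_{r+1})\le(1-c_2c_3/L)\Pr(\mathcal A_r).
$$

A union bound shows that, with high probability, no man takes more than $r_0=\lceil2L\log n/(c_2c_3)\rceil$ tickets. A step whose proposer has taken at most $r_0$ tickets is void with conditional probability at most $Ar_0/m$. The expected number of such void steps among the first $m_0$ is $O(r_0L)=O(\log^3n)$. This proves the bound on $F$.

*Lower bound.* Set $c_4=1/(2|\mathcal X|A)$. Then

$$
\mathbb E\,U(c_4L\mathbf 1)\ge me^{-L/2}\ge\sqrt{n(k+1)}.
$$

The variance is at most the mean, so $U(c_4L\mathbf 1)>k$ with high probability. On this event some $T_{x'}$ exceeds $c_4L$.

Suppose also that $T_x<cL$, where $c<c_4$. Every woman assigned to $x$ at $\mathbf T$ is then assigned to $x$ at the deterministic point $cL\mathbf e_x+c_4L\mathbf e_{x'}$. By (A1), each woman is so assigned with probability at most $C_0c/c_4$. Choose $c$ to make this smaller than $\min_xp_x/2$. With high probability, for every pair $x\ne x'$, fewer than $3np_x/4$ women are assigned to $x$ at that point. But (A4) requires at least $np_{n,x}-|\mathcal Y|F$. This proves the lower bound.

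*Proposals.* The number of used tickets is $m\rho+F$. Kolmogorov's maximal inequality, applied on $[0,CL]$ to the rate-$m$ arrival process of each type, gives $m\rho+F=m\tau+O_p(\sqrt{mL})$. Q.E.D.

### A.4 Uniform Control of the Assignments

Define $Z_n(\mathbf t)=m^{-1/2}\{N(\mathbf t)-\mathbb EN(\mathbf t)\}$ on the box $[cL,CL]^{\mathcal X}$.

**Lemma 3.** *We have $\sup_{\mathbf t}|Z_n(\mathbf t)|=O_p(1)$ and*

$$
\lim_{\delta\downarrow0}\limsup_n\ \mathbb E\sup_{|\mathbf t-\mathbf t'|\le\delta L}|Z_n(\mathbf t)-Z_n(\mathbf t')|=0.
$$

*Proof.* I use Lemma 3.4.2 of van der Vaart and Wellner (1996). For the empirical process $\mathbb G_\ell$ of $\ell$ i.i.d. observations and a class with $|f|\le1$ and $\mathbb Ef^2<\sigma^2$, it gives

$$
\mathbb E\sup_f|\mathbb G_\ell f|\le C'I(\sigma)\Big(1+\frac{I(\sigma)}{\sigma^2\sqrt\ell}\Big),
\qquad I(\sigma)=\int_0^\sigma\sqrt{1+\log N_{[\,]}(\epsilon)}\,d\epsilon .
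$$

Here $N_{[\,]}$ is the $L^2$ bracketing number and $C'$ is universal.

Fix $x$ and $y$. The ticket processes of the women of type $y$ are i.i.d. The indicator of assignment to $x$ increases in $t_x$ and decreases in the other coordinates. On a cube of side $\delta L$, it is therefore bracketed by its values at two opposite corners. Since $G$ is smooth, these differ with probability $O(\delta)$, uniformly in $n$.

Thus $N_{[\,]}(\epsilon)=O(\epsilon^{-2|\mathcal X|})$, which gives the first claim. Differences of indicators at points within distance $\delta L$ also have polynomial bracketing numbers, and their second moments are $O(\delta)$. The upper limit in the second claim is therefore $O(\sqrt{\delta\log(1/\delta)})$. Q.E.D.

### A.5 Proof of Theorem 2

*Step 1: the clocks are close to the curve.* Put $\tilde z=\mathbf T/\tau$, $\tilde s=1/\tau$, and $\tilde M=M_n(\tilde z,\tilde s)$. Since $\sum_{x,y}N_{xy}(\mathbf T)=n$, the definitions give

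$$
\frac{N(\mathbf T)}n=\tilde M+\frac{\sqrt m}{n}\Big\{Z_n(\mathbf T)-\tilde M\sum_{x,y}Z_{n,xy}(\mathbf T)\Big\}. \tag{A5}
$$

By (A4) and Lemmas 2 and 3, the vector $\tilde p$ of row sums of $\tilde M$ equals $p_n+O_p(n^{-1/2})$. The vector $\tilde z$ solves (3) at $\tilde s$ with primitives $(a_n,b_n,\tilde p,q_n)$. Uniqueness and smoothness in Lemma 1 imply

$$
\tilde z-z_n(\tilde s)=O_p(n^{-1/2}). \tag{A6}
$$

*Step 2: the stopping time.* Define $\Gamma_n(t)=t\,z_n(1/t)$. Its derivative is $z_n(s)-sz_n'(s)$ at $s=1/t$, which tends to $z^0$ as $n,t\to\infty$. Fix $t_0$ so that every coordinate of $\Gamma_n'$ is bounded below by a positive constant for $t\ge t_0$ and large $n$.

The process $V(t)=U(\Gamma_n(t))$ is nonincreasing on $[t_0,\infty)$. For each $t$ it is a sum of independent indicators with mean $v_n(t)$. This mean decreases strictly from a value of order $m$ to zero, so $t_n$ exists, is unique, and tends to infinity.

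Write $\lambda_y=\sum_xz_x^0a_{xy}$. As $n,t\to\infty$, the quantity $-(\log v_n)'(t)$ is an average of the numbers $\lambda_y+o(1)$, with weights proportional to $q_{n,y}\exp\{-t(\lambda_y+o(1))\}$. These weights concentrate on the minimizers of $\lambda_y$. Hence

$$
-(\log v_n)'(t)\to\lambda,\qquad t^{-1}\log\{v_n(t)/m\}\to-\lambda.
$$

In particular, $t_n/L\to1/\lambda$. For fixed $w$ and any deterministic sequence $t=t_n+(w+o(1))/(\lambda\sqrt{k+1})$,

$$
v_n(t)=(k+1)\exp\{-(w+o(1))/\sqrt{k+1}\}.
$$

The individual success probabilities in $V(t)$ tend to zero. For constant $k$, the Poisson limit theorem applies. For $k\to\infty$, the mean is $k-w\sqrt k+o(\sqrt k)$ and the variance is asymptotic to $k$, so Lindeberg's theorem applies. In both cases,

$$
\Pr\{V(t)\le k\}\to\Pr(W\le w). \tag{A7}
$$

Choose $\epsilon_n$ with $L/\sqrt n\ll\epsilon_n\ll1/\sqrt{k+1}$. By (A6), $\mathbf T-\Gamma_n(\tau)=O_p(L/\sqrt n)$. Thus $\Gamma_n(\tau-\epsilon_n)<\mathbf T<\Gamma_n(\tau+\epsilon_n)$ with high probability. On that event (A4) gives $V(\tau+\epsilon_n)\le k<V(\tau-\epsilon_n)$, and so

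$$
V(t-\epsilon_n)\le k\ \Longrightarrow\ \tau\le t\ \Longrightarrow\ V(t+\epsilon_n)\le k. \tag{A8}
$$

Equations (A7) and (A8) show that $\lambda\sqrt{k+1}(\tau-t_n)\overset d\to W$.

*Step 3: the Gaussian term.* Steps 1 and 2 give $\mathbf T/L\overset p\to z^0/\lambda$. By Lemma 3, $Z_n(\mathbf T)=Z_n^*+o_p(1)$, where $Z_n^*=Z_n(Lz^0/\lambda)$. The assignment probabilities at this deterministic point converge to $S_{xy}/q_y$. Lindeberg's theorem shows that $Z_n^*$ converges to a centered Gaussian table $Z$ with

$$
\operatorname{Var}\langle h,Z\rangle=\sum_{x,y}S_{xy}(h_{xy}-\bar h_y)^2,\qquad \bar h_y=\sum_xS_{xy}h_{xy}/q_y.
$$

In particular, the column sums of $Z_n^*$ are $o_p(1)$.

Let $\Xi_n=\sqrt n\{\hat\mu-\mu_n(\tilde s)\}$. Combining (A3)–(A6) gives

$$
\Xi_{n,xy}=Z^*_{n,xy}+S_{xy}(f_{n,x}+g_{n,y})+o_p(1),
$$

where the middle table has zero column sums. Hence $\Xi_n$ has column sums $o_p(1)$, and its row sums are exactly zero. Since $h-\Pi h$ is additive and $\Pi h$ is $S$-orthogonal to additive tables,

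$$
\langle h,\Xi_n\rangle=\langle\Pi h,\Xi_n\rangle+o_p(1)=\langle\Pi h,Z_n^*\rangle+o_p(1).
$$

The weighted column means of $\Pi h$ vanish, which gives (4).

*Step 4: independence.* Take $t$ as in (A7). Write $\langle h,Z_n^*\rangle=m^{-1/2}\sum_j\xi_j$ and $V(t)=\sum_jI_j$. The pairs $(\xi_j,I_j)$ are independent across women, the $\xi_j$ are bounded, and the $I_j$ are indicators. For fixed real $u$,

$$
\Big|\mathbb Ee^{i\xi_j/\sqrt m+iuI_j/\sqrt{k+1}}-\mathbb Ee^{i\xi_j/\sqrt m}\,\mathbb Ee^{iuI_j/\sqrt{k+1}}\Big|
\le\frac{C_{h,u}\,\mathbb EI_j}{\sqrt{m(k+1)}}.
$$

This follows by writing $e^{i\phi I_j}=1+(e^{i\phi}-1)I_j$ and using $|e^{i\xi_j/\sqrt m}-1|=O(m^{-1/2})$. The bounds sum to $O(\sqrt{(k+1)/m})=o(1)$. The joint characteristic function therefore factorizes in the limit, so $Z_n^*$ and $(V(t)-k)/\sqrt{k+1}$ are asymptotically independent. With (A8), this proves the theorem with $\tau$ in place of $\rho$.

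Finally, Lemmas 1 and 2 give $\sqrt{k+1}(\rho-\tau)=o_p(1)$ and $\mu_n(1/\rho)-\mu_n(1/\tau)=O_p(L^{-3/2}n^{-1/2})$. Thus $\rho$ may replace $\tau$. Q.E.D.

### A.6 Proofs of Theorem 1 and Corollary 1

Theorem 2 gives $\hat\mu=\mu_n(1/\rho)+O_p(n^{-1/2})$ and $L/\rho\overset p\to\lambda$. By Lemma 1, $\mu_n'(s)\to D$ as $n\to\infty$ and $s\to0$. Expanding around zero proves part 1. Expanding around $1/t_n$ gives

$$
\hat\mu-\mu_n^*=-(D+o_p(1))\frac{\rho-t_n}{\rho\,t_n}+O_p(n^{-1/2}).
$$

Multiplying by $r_n=\sqrt{k+1}L^2=o(\sqrt n)$ proves part 2.

If $\sqrt n(\hat\mu-c_n)$ were bounded in probability, the deterministic sequence $r_n(c_n-\mu_n^*)$ would converge in distribution to $-\lambda DW$. This is impossible when $D\ne0$, which proves part 3.

For the corollary, $\log S_n-\log K_n$ is additive and is annihilated by $h$. Part 1 and the delta method give the limit $\lambda\langle h,D/S\rangle=-\lambda\langle h,\beta\rangle$. The coverage statement follows from $L/\sqrt n\to0$. Q.E.D.

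### A.7 Proof of Theorem 3

Put $s_0=1/\rho$, which is feasible with high probability. Theorem 2 gives $Q_n(\theta_0,s_0)=O_p(1/n)$. Since $\hat\mu\overset p\to S$,

$$
\mu_n(\hat s;\hat\theta)-\mu_n(s_0;\theta_0)=O_p(n^{-1/2})=o_p(s_0). \tag{A9}
$$

By Lemma 1, we can write

$$
\mu_n(s;\theta)=S_n(\theta_1)+s\,\bar D_n(s;\theta),\qquad \bar D_n(s;\theta)=\int_0^1\mu_n'(us;\theta)\,du.
$$

The functions $S_n$ and $\bar D_n$ converge uniformly, together with their first derivatives, and the limit of $\bar D_n(0;\theta)$ is $D(\theta)$.

*Consistency.* As $\hat s\le L^{-1/2}$, equation (A9) and Assumption 1-E.i give $\hat\theta_1\overset p\to\theta_{10}$. Full rank of $\partial_{\theta_1}S$ then gives $\hat\theta_1-\theta_{10}=O_p(\hat s+s_0)$. Apply $P_1$ to (A9) and divide by $\hat s+s_0$. With $\kappa=\hat s/(\hat s+s_0)$, this yields

$$
\kappa P_1D(\theta_{10},\hat\theta_2)-(1-\kappa)P_1D(\theta_0)=o_p(1).
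$$

The left side is a continuous function of $(\kappa,\hat\theta_2)$ on the compact set $[0,1]\times\Theta_2$. By Assumption 1-E.ii, its only zero is $(1/2,\theta_{20})$. Hence $\hat\theta_2\overset p\to\theta_{20}$ and $\hat s/s_0\overset p\to1$. It follows that $L\hat s\overset p\to\lambda$ and that the minimizer is interior with high probability.

*Limit law.* Use the coordinates

$$
\delta=\big(\theta_1-\theta_{10},\ s_0(\theta_2-\theta_{20}),\ s-s_0\big).
$$

On the segment from $0$ to $\hat\delta$, the Jacobian of $\mu_n$ in these coordinates is uniformly $J+o_p(1)$. The first-order conditions therefore give

$$
\sqrt n\,\hat\delta=(J'\Omega J)^{-1}J'\Omega\,\sqrt n\{\hat\mu-\mu_n(s_0;\theta_0)\}+o_p(1).
$$

Let $\mathcal H$ be the space of tables with zero margins, equipped with $\|\cdot\|$. It has dimension $(|\mathcal X|-1)(|\mathcal Y|-1)$ and contains the columns of $J$. By (4), $\Xi$ is a standard Gaussian vector in $\mathcal H$. This proves the normal limit, where $\hat s$ may replace $s_0$ as the factor multiplying $\hat\theta_2-\theta_{20}$.

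The same expansion shows that $nQ_n(\hat\theta,\hat s)$ converges to the squared norm of the component of $\Xi$ orthogonal to the $d+1$ columns of $J$. This has the stated chi-square law. Q.E.D.
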